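\documentclass[12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\allowdisplaybreaks

\let\pa\partial
\let\na\nabla
\let\eps\varepsilon
\let\vp\varphi
\newcommand{\N}{{\mathbb N}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\Pd}{{\mathcal P}}
\newcommand{\Q}{{\mathcal Q}}
\newcommand{\Rem}{{\mathcal R}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\av}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Sharp entropy decay for upstream schemes]{Sharp entropy decay for upstream finite-volume schemes of degenerate Fokker--Planck equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


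\begin{abstract}
The upstream finite-volume scheme for porous-medium equations with confinement and interaction is analyzed in any space dimension. For $\kappa$-convex potential energies, a discrete version of the entropy inequality of Carrillo, McCann, and Villani is proved, with a constant that tends to the optimal value $2\kappa$ as the grid size $h$ tends to zero. The inequality contains an explicit remainder, caused by grid points very close to the free boundary of the equilibrium. The remainder disappears if a linear diffusion of size $h$ is added. Then all solutions to the semi-discrete and implicit schemes equilibrate exponentially, at an asymptotically optimal rate. Without this modification, exponential decay can fail, even for the Barenblatt profile. For exponents $1<m\le 2$ and no interaction, the best discrete constant is determined up to a factor independent of $h$. The proof splits the density into a thick part, treated by optimal transport, and a thin part, treated by a Lyapunov argument and a discrete Hardy inequality.
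\end{abstract}

\maketitle


\section{Introduction}

We study how fast finite-volume approximations of nonlinear Fokker--Planck equations with degenerate diffusion reach their equilibrium. For the differential equation, the rate is governed by the convexity of the potentials \cite{CMV03,Ott01}. Much less is known on a grid. J\"ungel and Schuh \cite{JuSc24} obtained such rates for the linear equation when the Hessian of the potential is diagonally dominant. They note that the discrete Bakry--Emery method for nonlinear equations appears to be confined to one space dimension. Bailo, Carrillo, Murakawa, and Schmidtchen \cite[Sec.~1]{BCMS20} asked whether the implicit upstream scheme preserves the long-time behavior of the nonlinear equation for convex potentials. In this paper, we answer this question for porous-medium diffusion in every dimension.

\subsection{The setting}

Let $m>1$. We consider nonnegative solutions of mass $M>0$ to
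\begin{equation}\label{1.eq}
  \pa_t u=\Delta u^m+\diver\big(u\na(V+W*u)\big)
\end{equation}
in the cube $\Omega=[-R,R]^d$ with no-flux boundary conditions. The entropy (or free energy) and its production are
\begin{gather*}
  \E(u)=\int_\Omega\Big(\frac{u^m}{m-1}+Vu+\frac12(W*u)u\Big)\dd x,\\
  \Pd(u)=\int_\Omega u\Big|\na\Big(\frac{m\,u^{m-1}}{m-1}+V+W*u\Big)\Big|^2\dd x .
\end{gather*}
If $\mathrm{D}^2V\ge\kappa>0$ and $W$ is even and convex, then
\begin{equation}\label{1.cmv}
  2\kappa\big(\E(u)-\min\E\big)\le\Pd(u),
\end{equation}
so the entropy decays with rate $2\kappa$. This is due to Carrillo, McCann, and Villani \cite{CMV03}; the case $W=0$ goes back to \cite{CJMTU01,CaTo00,DeDo02,Ott01}. The minimizer typically vanishes on a part of $\Omega$ and thus has a free boundary.

Let $\K_h$ be the set of cell centers of a uniform grid of size $h$, and write $k\sim i$ for neighboring centers. The upstream scheme \cite{BCH20,BeFi12,CCH15} is
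\begin{equation}\label{1.scheme}
  \frac{\dd u_i}{\dd t}+\frac{1}{h^2}\sum_{k\sim i}\big(u_i(\xi_i-\xi_k)_+-u_k(\xi_k-\xi_i)_+\big)=0,
  \quad \xi_i=H'(u_i)+V(i)+(W*_hu)(i),
\end{equation}
where $z_\pm=\max\{\pm z,0\}$, $(W*_hu)(x)=h^d\sum_{k\in\K_h}W(x-k)u_k$, and
$$
  H(z)=\frac{z^m}{m-1}+\nu(z\log z-z).
$$
The standard scheme corresponds to $\nu=0$. We also allow a small viscosity $0<\nu\le h$. It adds the term $\nu\Delta u$ to \eqref{1.eq} and does not change the first-order consistency. The discrete entropy and its production,
\begin{gather*}
  \E_h(u)=h^d\sum_{i\in\K_h}\Big(H(u_i)+V(i)u_i+\frac12(W*_hu)(i)u_i\Big),\\
  \Pd_h(u)=h^{d-2}\sum_{i\in\K_h}\sum_{k\sim i}u_i(\xi_i-\xi_k)_+^2,
\end{gather*}
satisfy $\dd\E_h/\dd t=-\Pd_h$ along \eqref{1.scheme}.

\subsection{Main results and key ideas}

Let $v$ be a minimizer of $\E_h$ with mass $M$, and let $h$ be small. The following statements hold with an exponent $\alpha=\alpha(m)>0$ and a constant $C$ that depends neither on $h$ nor on $u$.
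\begin{itemize}
\item[(i)] If $\nu=h$, then every positive $u$ of mass $M$ satisfies
\begin{equation}\label{1.res}
  (2\kappa-Ch^\alpha)\big(\E_h(u)-\E_h(v)\big)\le\Pd_h(u).
\end{equation}
Hence the entropy decays with rate $2\kappa-Ch^\alpha$ and prefactor one.
\item[(ii)] If $\nu=0$, then \eqref{1.res} holds up to an explicit remainder, which is at most $Ch^{1+m/(m-1)}$.
\item[(iii)] The remainder cannot be omitted. Let $\nu=0$ and $W=0$, and let $\gamma_h$ be the distance between the grid values of $V$ and the level of $V$ that defines the free boundary of $v$. If $\gamma_h=0$, exponential decay fails. If $m\le2$, the best constant in \eqref{1.res} is comparable to $\min\{1,\gamma_h/h^2\}$.
\end{itemize}
The decay results and the counterexample carry over to the implicit Euler scheme. Thus the standard scheme has the right decay rate down to a very small threshold, but in general not beyond it, and a viscosity of size $h$ repairs this defect.

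The main difficulty is that both sides of \eqref{1.res} vanish at $v$. Every discretization error must therefore be small relative to the entropy and its production. Interpolation gives such errors only where the pressure $u^{m-1}$ is much larger than $h$, and this fails near the free boundary and beyond it.

The first idea is to split the density into a thick and a thin part,
$$
  u=u^\sharp+u^\flat,\qquad u^\sharp=(\sqrt u-\sqrt\eps)_+^2,\qquad \eps=h^{1/m}.
$$
When written in terms of the chemical potential, both the relative entropy and the entropy production split additively, so nothing is lost in the constant. Moreover, the internal energy of the thick part is again displacement convex. We interpolate the thick part in a way that preserves equilibria and apply the transport proof of \eqref{1.cmv} to the interpolant.

The second idea is to estimate the thin part directly on the grid, by summing along edges on which the potential decreases. Where the chemical potential is well above its equilibrium value, upstreaming provides a one-sided chain rule, and a Lyapunov argument gives the constant $2\kappa$. In the remaining cells, we prove a nonlinear Hardy inequality, which shows that their entropy is negligible. The only exceptions are cells in which the pressure and the chemical potential are both nearly degenerate. They produce the remainder.

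\subsection{Comparison to the literature}

For linear Fokker--Planck equations, discrete decay rates governed by the convexity of $V$ were obtained by Mielke \cite{Mie13} in one dimension and by Maas and Matthes \cite{MaMa16} for additive potentials. J\"ungel and Schuh \cite{JuSc24} treated diagonally dominant Hessians, using the coupling method of Conforti \cite{Con22}. Upstream schemes with linear diffusion on a fixed graph were studied in \cite{CHLZ12}.

For nonlinear diffusion, a discrete Bakry--Emery method \cite{JuSc17}, discrete displacement convexity \cite{CJS19}, and Lagrangian schemes \cite{MaOs14} were developed in one dimension. Erbar and Maas \cite{ErMa14} showed that geodesic convexity can fail for discrete porous-medium equations. In several dimensions, decay estimates based on discrete Beckner or Poincar\'e inequalities are available for equations without potential \cite{CJS16} and for boundary-driven problems \cite{ChHe20}. The rates obtained there are not related to convexity.

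Scheme \eqref{1.scheme} is the first-order version of the schemes of Bessemoulin-Chatard and Filbet \cite{BeFi12} and of Carrillo, Chertock, and Huang \cite{CCH15}, where equilibration rates were studied numerically. The implicit version was introduced in \cite{BCH20}, and its convergence in one dimension was proved in \cite{BCMS20}; see \cite{CGT20} for a variational relative. We do not know of an earlier grid-uniform version of \eqref{1.cmv} with a free boundary in several dimensions, or of an earlier description of the obstruction in (iii).

Several of our tools adapt known ideas. The transport proof of \eqref{1.cmv} rests on McCann's displacement convexity \cite{McC97} and is taken from \cite{CMV03,CGH04,Ott01}. Lyapunov functions are a standard route to functional inequalities for diffusions \cite{BBCG08}. Our interpolation is in the spirit of the hydrostatic reconstruction \cite{ABBKP04}.

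Section \ref{sec.def} contains the assumptions and describes the equilibrium. The results are stated in Section \ref{sec.main} for the semi-discrete scheme and in Section \ref{sec.main2} for the implicit Euler scheme. The splitting is set up in Section \ref{sec.split}, and the proofs follow in Sections \ref{sec.proofs} and \ref{sec.proofs2}.


\section{Definition of the scheme and its equilibrium}\label{sec.def}

We divide $\Omega$ into cubes of side length $h\le\min\{1,R\}$, where $2R/h\in\N$. Grid functions are identified with piecewise constant functions. For $S\subset\K_h$, we set $\av{f}_S=h^d\sum_{i\in S}f_i$, and $\av f=\av f_{\K_h}$. A vector $u$ is {\em admissible} if $u\ge0$, $\av u=M$, and, in the case $\nu>0$, also $u>0$. Our assumptions are the following.

\begin{itemize}
\item[(A1)] Diffusion: $m>1$ and $M>0$.
\item[(A2)] Convexity: $V\in C^2(\R^d)$, $W\in C^3(\R^d)$ is even, $\mathrm D^2V\ge\kappa_V$, and $\mathrm D^2W\ge-\kappa_W$, where $\kappa_W\ge0$ and $\kappa:=\kappa_V-M\kappa_W>0$.
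\item[(A3)] Viscosity: $\nu\in\{0,\gamma\}$, where $h^2\le\gamma\le h$ if $m\le2$, and $\gamma=h$ if $m>2$.
\end{itemize}

If $\nu=0$, the number $\gamma$ is a free parameter of the analysis. The letters $C$, $c$, $c_0$ denote positive constants that depend only on $d$, $m$, $M$, $R$, $\kappa$, and on bounds for the $C^2$ norm of $V$ and the $C^3$ norm of $W$ on $[-2R,2R]^d$. We write $a\lesssim b$ for $a\le Cb$ and $a\asymp b$ for $a\lesssim b\lesssim a$. ``Small'' means smaller than such a constant. Averaging $V$ and $W$ over cubes of side length $h$ preserves (A2), so the cell averages used in \cite{BCMS20,JuSc24} are covered as well.

A solution to \eqref{1.scheme} is a $C^1$ curve of admissible vectors. It exists for all times and all admissible data, by Peano's theorem. Indeed, mass is conserved, and the outflow from a cell carries the factor $u_i$. In a cell where $u$ is minimal, the outflow is at most $Cu_i/h$, so positivity is preserved.

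Let $g:\R\to[0,\infty)$ be the inverse of $H'$, extended by zero to $(-\infty,0]$ if $\nu=0$.

\begin{lemma}[Equilibrium]\label{lem.eq}
The entropy $\E_h$ has an admissible minimizer $v$, and there is $\bar\xi\in\R$ such that
$$
  v_i=g(-s_i),\quad\mbox{where } s(x)=V(x)+(W*_hv)(x)-\bar\xi,\quad s_i=s(i).
$$
For small $h$, we have $\mathrm D^2s\ge\kappa$, $\|s\|_{C^2(\Omega)}\lesssim1$, $v\lesssim1$, $\min_is_i\le-c_0$, and
\begin{equation}\label{2.layer}
  h^d\,\#\{i\in\K_h:|s_i|\le t\}\lesssim t+h\quad\mbox{for }t\ge0.
\end{equation}
\end{lemma}

\begin{proof}
A nonnegative minimizer exists by compactness. It is positive if $\nu>0$, since then $H'(0+)=-\infty$. The formula for $v$ is the first-order optimality condition, and the bounds on the derivatives of $s$ follow from (A2). Since $\min v\le M/|\Omega|\le\max v$, the number $-H'(M/|\Omega|)$ lies between $\min_is_i$ and $\max_is_i$. This gives $|s|\lesssim1$, $v\lesssim1$, and $\min_is_i\le-c_0$.

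Let $x_*$ minimize $s$ on $\Omega$, and let $0<t<c_0$. By convexity, the homothety with center $x_*$ and ratio $(c_0-t)/(c_0+t)$ maps $\Omega\cap\{s\le t\}$ into $\Omega\cap\{s\le-t\}$. Hence $|\Omega\cap\{-t<s\le t\}|\lesssim t$. As $s$ is Lipschitz continuous, \eqref{2.layer} follows.
\end{proof}

We fix such a minimizer. For $\nu=0$, its free boundary is the set $\{s=0\}$.


\section{Main results for the semi-discrete scheme}\label{sec.main}

\subsection{Entropy inequality and exponential decay}

We define the remainder
$$
  \Rem_h=\begin{cases}
  0&\mbox{if }\nu=\gamma,\\
  \gamma^{m/(m-1)}\,h^d\,\#\{i\in\K_h:|s_i|<\gamma\}&\mbox{if }\nu=0.
  \end{cases}
$$
By \eqref{2.layer}, it satisfies $\Rem_h\lesssim h\gamma^{m/(m-1)}$.

\begin{theorem}[Entropy inequality]\label{thm.main}
Let Assumptions (A1)--(A3) hold, and let $\alpha=\min\{1,m-1\}/(128m(m+1))$. There exist $c,C>0$ with the following property. If $h^2/\gamma\le c$, then $\lambda:=2\kappa-C(h^2/\gamma)^\alpha\ge\kappa$, and all admissible $u$ satisfy
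\begin{equation}\label{3.main}
  \lambda\big(\E_h(u)-\E_h(v)\big)\le\Pd_h(u)+C\Rem_h .
\end{equation}
\end{theorem}

The choice $\gamma=h$ gives statements (i) and (ii) of the introduction. For $m\le2$, any viscosity with $h^2\ll\nu\le h$ is sufficient. We have not optimized the exponent $\alpha$. The constant $C$ depends on the dimension and the domain, but the limit $2\kappa$ does not.

\begin{corollary}[Exponential decay]\label{cor.decay}
In the situation of Theorem \ref{thm.main}, every solution to \eqref{1.scheme} satisfies
$$
  \E_h(u(t))-\E_h(v)\le e^{-\lambda t}\big(\E_h(u(0))-\E_h(v)\big)+C\Rem_h\quad\mbox{for }t\ge0.
$$
If $\Rem_h=0$, and in particular if $\nu=\gamma$, then $v$ is the only steady state, and
\begin{equation}\label{3.ck}
  \|u-v\|_{L^1(\Omega)}^2\le C\big(\E_h(u)-\E_h(v)\big)\quad\mbox{for all admissible }u.
\end{equation}
\end{corollary}

\begin{remark}[Optimality of $2\kappa$]\rm
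Let $V=\kappa|x|^2/2$, $W=0$, $\nu=0$, and suppose that $v$ vanishes in the boundary cells. Let $u$ be the translate of $v$ by $he_1$, where $e_1,\ldots,e_d$ is the standard basis. By symmetry, $\E_h(u)-\E_h(v)=M\kappa h^2/2$. Moreover, $\xi_i\ge\bar\xi+V(i)-V(i-he_1)$, with equality where $u_i>0$. Hence $\Pd_h(u)\le M\kappa^2h^2$. For $\gamma=h$, we have $\Rem_h=o(h^2)$, so $2\kappa$ cannot be replaced by a larger number in Theorem \ref{thm.main}.
\qed\end{remark}

\subsection{Resonance at the free boundary}

Let $\nu=0$ and $W=0$. Then $\E_h$ is strictly convex, and $v$ is unique. We set
$$
  \lambda_h=\inf_{u\ne v\ \mathrm{admissible}}\frac{\Pd_h(u)}{\E_h(u)-\E_h(v)},\qquad
  \gamma_h=\min_{i\in\K_h}|V(i)-\bar\xi| .
$$

\begin{theorem}[Resonance]\label{thm.res}
Let Assumptions (A1)--(A2) hold with $W=0$, and let $\nu=0$.
\begin{itemize}
\item[(i)] If $V(i)=\bar\xi$ for some $i\in\K_h$, then there is no solution to \eqref{1.scheme} with $u_i(0)>0$ for which $\E_h(u(t))-\E_h(v)$ decays exponentially.
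\item[(ii)] If $m\le2$ and $h$ is small, then
$$
  c\min\{1,\gamma_h/h^2\}\le\lambda_h\le C\min\{1,\gamma_h/h^2\}.
$$
If also $\gamma_h>0$, then $\lambda_h\ge2\kappa-C(h+h^2/\gamma_h)^\alpha$.
\end{itemize}
\end{theorem}

\begin{remark}[Barenblatt profile]\rm
Let $V=|x|^2/2$, $m\le2$, $d\ge3$, and $R/h\in\N$. The grid values of $V/h^2-d/8$ are sums of $d$ triangular numbers. By a theorem of Gauss, every nonnegative integer is such a sum. If $h$ is small and $\bar\xi\le R^2/2-h^2$, we conclude that
$$
  \lambda_h\asymp\operatorname{dist}\big(\bar\xi/h^2-d/8,\Z\big).
$$
The level $\bar\xi$ increases continuously with the mass, so $\lambda_h$ returns to zero whenever $\bar\xi$ has grown by $h^2$. Thus, even in the most classical example, refining the grid does not remove the resonance.
\qed\end{remark}


\section{Main results for the implicit Euler scheme}\label{sec.main2}

For a time step $\tau>0$, the scheme of \cite{BCH20,BCMS20} reads
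\begin{equation}\label{4.scheme}
\begin{gathered}
  \frac{u_i^{n+1}-u_i^n}{\tau}+\frac1{h^2}\sum_{k\sim i}\big(u_i^{n+1}(\xi^*_i-\xi^*_k)_+-u_k^{n+1}(\xi^*_k-\xi^*_i)_+\big)=0,\\
  \xi^*=H'(u^{n+1})+V+\tfrac12W*_h(u^n+u^{n+1}).
\end{gathered}
\end{equation}

\begin{theorem}[Exponential decay]\label{thm.euler}
In the situation of Theorem \ref{thm.main}, let $L=dM\max_{[-2R,2R]^d}|\mathrm D^2W|$. For every $\tau>0$, every admissible solution $(u^n)$ to \eqref{4.scheme} satisfies
$$
  \E_h(u^n)-\E_h(v)\le\Big(1+\frac{\lambda\tau}{(1+L\tau)^2}\Big)^{-n}\big(\E_h(u^0)-\E_h(v)\big)+C\Rem_h .
$$
Theorem \ref{thm.res}\,(i) also holds for \eqref{4.scheme}.
\end{theorem}

No relation between $\tau$ and $h$ is required. For $\nu=\gamma=h$, there is no remainder, and the rate tends to $2\kappa$ as $(h,\tau)\to0$.


\section{Splitting method}\label{sec.split}

In this section and in Sections \ref{sec.hardy}--\ref{sec.end}, Assumptions (A1)--(A3) hold and $h^2/\gamma$ is small. Then $h\le h^2/\gamma$ is small too. We use the parameters
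$$
  \eps=h^{1/m},\quad \delta=\eps^{m-1}=\frac h\eps,\quad \eta=\eps^{\min\{1,m-1\}/16},\quad
  \beta=\frac1{4(m+1)},\quad \omega=\Big(\eta^\beta+\frac{h^2}\gamma\Big)^{1/2}.
$$
They satisfy $\eps^{1/4}\le\eta^4$, $\sqrt\nu\le\sqrt h\le\sqrt\delta\le\eta^8$, $\eta\le\omega^2$, and $\omega\lesssim(h^2/\gamma)^\alpha$.

\subsection{The relative entropy of one cell}

Set $\vartheta=mg^{m-1}+\nu$. Then $g=\vartheta g'$ and $0\le\vartheta'\le m-1$ almost everywhere. We claim that
\begin{equation}\label{5.theta}
  p\lesssim\vartheta(p)\le(m+1)(\sqrt\nu+p_+)\quad\mbox{for }p\in\R.
\end{equation}
The first bound follows from $(m-1)\log g\le g^{m-1}$. For the second one, it is enough to consider $p=0$ and $\nu>0$. Then $z=g(0)^{m-1}$ solves $mz=\nu\log(1/z)\le\nu/z$, so $z\le\sqrt\nu$.

Since $(\log g)'=1/\vartheta$, we also have, whenever $g(p)>0$,
\begin{equation}\label{5.g}
\begin{aligned}
  &g(p-t)\le e^{-t/\vartheta(p)}g(p)&&\mbox{for }t\ge0,\\
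  &\vartheta(p+t)\asymp\vartheta(p),\quad\Big|\log\frac{g(p+t)}{g(p)}\Big|\le\frac{2|t|}{\vartheta(p)}&&\mbox{for }|t|\le\frac{\vartheta(p)}{2m}.
\end{aligned}
\end{equation}
For $\vp,y\in\R$, we define
\begin{equation}\label{5.B}
  B(\vp,y)=\int_0^\vp r\,g'(r-y)\dd r,\quad q=\vp_+-y,\quad\theta=\vartheta(q),\quad\ell=\theta+\vp_+ .
\end{equation}
The function $B$ is the entropy of the density $g(\vp-y)$ relative to $g(-y)$, and $g(q)$ is the larger of these two densities. Clearly, $0\le B(r,y)\le B(\vp,y)$ for $r$ between $0$ and $\vp$. If $g(q)=0$, then $B$ and both densities vanish; such cells can be disregarded in the entropy estimates below.

\begin{lemma}\label{lem.B}
Let $g(q)>0$.
\begin{itemize}
\item[(i)] $B(\vp,y)\asymp g(q)\max\{\vp,-\theta\}^2/\ell$.
\item[(ii)] $r^2g(r-y)\lesssim\ell B(\vp,y)$ for $r$ between $0$ and $\vp$.
\item[(iii)] $|g(\vp-y)-g(-y)|^2\lesssim g(q)B(\vp,y)/\ell$.
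\item[(iv)] If $m\le2$ or $\ell\gtrsim h$, then $B(\vp,y-t)\gtrsim B(\vp,y)$ for $0\le t\lesssim h$.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{5.g}, $g(q)-g(q-t)\asymp g(q)\min\{1,t/\theta\}$ for $t\ge0$. If $\vp\ge0$, then $B=\int_0^\vp(g(q)-g(q-t))\dd t$, which gives (i). If $\vp<0$, then $B=\int_0^{|\vp|}tg'(q-t)\dd t$. Here $g'(q-t)\asymp g(q)/\theta$ for $t\le\theta/(2m)$, while the integral over $(0,\infty)$ equals $\int_0^\infty g(q-t)\dd t\le\theta g(q)$. This gives (i) again.

Statement (iii) follows from (i) and the first estimate of this proof with $t=|\vp|$. For (ii), we use $r^2g(r-y)\le g(q)\max\{\vp,-\theta\}^2$. This is obvious for $\vp\ge0$, and for $\vp<0$ it follows from \eqref{5.g} and $r^2e^{-|r|/\theta}\le\theta^2$.

If $m\le2$, then $g'=g/\vartheta$ is nondecreasing, and (iv) follows from the definition of $B$. If $\ell\gtrsim h$, replacing $y$ by $y-t$ does not decrease $g(q)$ or $\theta$, and it increases $\ell$ by at most a bounded factor. Then (iv) follows from (i).
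\end{proof}

\subsection{Exceptional cells}

We fix an admissible $u$ and set
$$
  p_i=H'(u_i),\quad\vp_i=p_i+s_i,\quad w=W*_h(u-v),\quad\Q_h=\tfrac12\av{w(u-v)}.
$$
Then $u_i=g(\vp_i-s_i)$ and $\xi_i=\vp_i+w(i)+\bar\xi$. Let $B_i,q_i,\theta_i,\ell_i$ be the quantities \eqref{5.B} at $(\vp_i,s_i)$. The substitution $z=g(r-s_i)$ shows that $B_i=H(u_i)-H(v_i)+s_i(u_i-v_i)$. Since $u$ and $v$ have the same mass,
\begin{equation}\label{5.E}
  \E_h(u)-\E_h(v)=\av B+\Q_h .
\end{equation}

The set of {\em exceptional} cells is $X=\{i:\ell_i<c_1\gamma\}$, where $c_1=\min\{1,m-1\}$. It is empty if $\nu=\gamma$. If $\nu=0$, then $\vartheta(p)=(m-1)p_+$ and $\vp_i\ge s_i$, so
\begin{equation}\label{5.ell}
  \ell_i\ge c_1|s_i|,\quad\mbox{and hence}\quad X\subset\{i:|s_i|<\gamma\}.
\end{equation}
Let $\mu=1/(m-1)$. On $X$, we have $g(q_i)\le\theta_i^\mu\le\gamma^\mu$ and $B_i\lesssim g(q_i)\ell_i\le\gamma^{\mu+1}$. Moreover, $h\gamma^{\mu-1}\le\eps$ by (A3). In view of \eqref{2.layer}, the number $\Rem=\Rem_h$ therefore satisfies
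\begin{equation}\label{5.R}
  \av B_X\lesssim\Rem,\qquad\av{|u-v|}_X^2\lesssim\eps\Rem .
\end{equation}
We shall use no other property of $\Rem$. All errors are measured by
$$
  N=\av B+\Pd+\Rem,\quad\mbox{where }\Pd=\Pd_h(u).
$$
We also need the entropy production with frozen interaction,
$$
  D_{ik}=u_i(\vp_i-\vp_k)_+^2+u_k(\vp_k-\vp_i)_+^2,\qquad\Pd_0=\frac{h^{d-2}}2\sum_i\sum_{k\sim i}D_{ik}.
$$

\begin{lemma}\label{lem.ck}
For $S\subset\K_h\setminus X$, it holds that $\av{|u-v|}_S^2\lesssim\av B_S$. Consequently,
\begin{equation}\label{5.w}
  \|w\|_{C^2(\Omega)}^2\lesssim\av{|u-v|}^2\lesssim\min\{1,N\},\qquad\Pd_0\lesssim N .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem.B} (iii) and the Cauchy--Schwarz inequality, the first claim follows from $\av{g(q)/\ell}_S\lesssim1$. If $m\le2$, this holds since
\begin{equation}\label{5.cap}
  g(q_i)/\ell_i\le g(q_i)^{2-m}\le1+u_i+v_i .
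\end{equation}
Let $m>2$, so that $\mu<1$ and $\ell_i\ge h$ on $S$. If $s_i\le0$ or $\vp_i\ge s_i/2$, then $\ell_i\gtrsim h+|s_i|$ by \eqref{5.theta}, and $g(q_i)/\ell_i\le\ell_i^{\mu-1}$. Otherwise, we must have $\nu=h$ and $h\log g(q_i)\le q_i\le-s_i/2$. Then $g(q_i)/\ell_i\le e^{-s_i/(4h)}h^{\mu/2-1}$. In both cases, $g(q_i)/\ell_i\lesssim(h+|s_i|)^{\mu/2-1}$, and \eqref{2.layer} gives the required bound.

The estimates \eqref{5.w} follow from the first claim, \eqref{5.R}, and the inequality $(\vp_i-\vp_k)_+\le(\xi_i-\xi_k)_++h\|\na w\|_\infty$.
\end{proof}

\subsection{Thick and thin parts}

We set
$$
  a=(\sqrt g-\sqrt\eps)_+,\quad g^\sharp=a^2,\quad g^\flat=g-g^\sharp,\quad\Gamma(p)=\int_{-\infty}^pg^\flat(r)\dd r .
$$
Then $(g^\flat)'=g'\min\{1,\sqrt{\eps/g}\}$ and $g^\flat\le2\sqrt{\eps g}$. In particular, $g^\sharp$ and $g^\flat$ are nondecreasing. Replacing $g$ by $g^\sharp$ in $u_i=g(p_i)$, in $v_i=g(-s_i)$, and in the integral defining $B$, we obtain $u^\sharp$, $v^\sharp$, and $B^\sharp$. Replacing the factor $u_i$ in $\Pd$ by $u_i^\sharp$, without changing $\xi$, we obtain $\Pd^\sharp$. The thin quantities are defined in the same way. All of them are nonnegative, and
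$$
  u=u^\sharp+u^\flat,\qquad B=B^\sharp+B^\flat,\qquad\Pd=\Pd^\sharp+\Pd^\flat .
$$
We divide the cells into three classes:
\begin{gather*}
  \K_{\rm deep}=\{i:g(q_i)\ge\sqrt\eps\},\\
  \K_{\rm low}=\{i\notin\K_{\rm deep}:\vp_i\le\eta\},\qquad
  \K_{\rm high}=\{i\notin\K_{\rm deep}:\vp_i>\eta\}.
\end{gather*}

\begin{lemma}\label{lem.split}
If $i\notin\K_{\rm deep}$, then $p_i\le\eta$ and $s_i\ge-\eta$. If $i\in\K_{\rm deep}$, then
\begin{equation}\label{5.deep}
  B_i^\flat\lesssim\eta^4B_i,\qquad|u_i^\flat-v_i^\flat|\lesssim\eta^4|u_i-v_i| .
\end{equation}
Furthermore,
\begin{equation}\label{5.Gamma}
  \Gamma(p)\lesssim\eta^4(1+\vartheta(p))g(p)\quad\mbox{for }p\in\R.
\end{equation}
\end{lemma}

\begin{proof}
If $g(p)<\sqrt\eps$, then $\vartheta(p)\le m\sqrt\delta+\nu\lesssim\eta^8$. With \eqref{5.theta} and $q_i=\max\{p_i,-s_i\}$, this gives the first claim. By \eqref{5.g}, $\Gamma\le\vartheta\min\{g,4\sqrt{\eps g}\}$. Distinguishing the cases $g<\sqrt\eps$ and $g\ge\sqrt\eps$, we obtain \eqref{5.Gamma}.

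Let $i\in\K_{\rm deep}$. Since $g^\flat$ is a concave function of $g$ that vanishes at zero,
$$
  g^\flat(q_i)-g^\flat(q_i-t)\le\frac{g^\flat(q_i)}{g(q_i)}\big(g(q_i)-g(q_i-t)\big)\le2\eta^4\big(g(q_i)-g(q_i-t)\big)\quad\mbox{for }t\ge0.
$$
This proves the second bound in \eqref{5.deep} and, after integration in $t$, the first one for $\vp_i\ge0$. If $-\theta_i/(2m)\le\vp_i<0$, then $(g^\flat)'\lesssim\eta^4g'$ on $[p_i,q_i]$ by \eqref{5.g}, which suffices. If $\vp_i<-\theta_i/(2m)$, then $B_i^\flat\le\Gamma(q_i)\le4\eta^4\theta_ig(q_i)\lesssim\eta^4B_i$.
\end{proof}

\subsection{Descent weights}

The next lemma expresses the convexity of $s$ on the grid. No diagonal dominance is needed, because the constant $c_0$ absorbs the discretization error.

\begin{lemma}\label{lem.b}
There are numbers $0\le b_{ik}\lesssim1$, defined for $k\sim i$, such that $s_i-s_k\ge\kappa hb_{ik}$ whenever $b_{ik}>0$, and
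\begin{gather}
  \sum_{k\sim i}\Big(b_{ik}\frac{s_i-s_k}h-\frac\kappa2b_{ik}^2\Big)\ge s_i+\frac{c_0}2\quad\mbox{for }i\in\K_h,\label{5.b1}\\
  h^{d-1}\sum_i\sum_{k\sim i}b_{ik}(f_i-f_k)\ge-C\av f\quad\mbox{for all }f\ge0.\label{5.b2}
\end{gather}
\end{lemma}

\begin{proof}
Let $b(x)=x-\operatorname{proj}_\Omega(x-\na s(x)/\kappa)$. This Lipschitz continuous field maximizes $b\cdot\na s(x)-\kappa|b|^2/2$ subject to $x-b\in\Omega$. Comparing with $b=x-x_*$ and using $\mathrm D^2s\ge\kappa$, we find that
\begin{equation}\label{5.b3}
  b(x)\cdot\na s(x)-\frac\kappa2|b(x)|^2\ge s(x)-s(x_*)\ge s(x)+c_0 .
\end{equation}
The projection acts componentwise, so $b_j\pa_js\ge0$ and $\kappa|b_j|\le|\pa_js|$.

Let $\Lambda=1+\|\mathrm D^2s\|_\infty/\kappa$. For $k=i\mp he_j$, we set $b_{ik}=(\pm b_j(i)-\Lambda h)_+$. If this number is positive, then $k\in\K_h$, because $i-b(i)\in\Omega$. In that case, Taylor's formula gives $s_i-s_k\ge h|\pa_js(i)|-\kappa\Lambda h^2\ge\kappa hb_{ik}$. The left-hand sides of \eqref{5.b1} and \eqref{5.b3} differ by $O(h)$, which proves \eqref{5.b1}.

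Finally, the inflow weight $b_{i\pm he_j,i}$ is either absent or differs by $O(h)$ from the outflow weight $b_{i,i\mp he_j}$. Thus $\sum_{k\sim i}(b_{ik}-b_{ki})\ge-Ch$, and \eqref{5.b2} follows.
\end{proof}


\section{Proofs for the semi-discrete scheme}\label{sec.proofs}

\subsection{A discrete Hardy inequality}\label{sec.hardy}

We first show that the entropy of the low cells is negligible, unless they are exceptional.

\begin{lemma}[Low cells]\label{lem.hardy}
Let $S\subset\K_{\rm low}$, and let $\ell_i\ge\ell_*>0$ on $S$. If $m>2$, assume that $S\cap X=\emptyset$. Then
$$
  \av B_S\lesssim\eta^\beta N+\frac{h^2}{\ell_*}\Pd_0 .
$$
In particular, $\av B_{\K_{\rm low}\setminus X}\lesssim\omega^2N$.
\end{lemma}

\begin{proof}
{\em Step 1: A weighted estimate.} Let $\psi_i=\min\{\vp_i,\eta\}$. For $\psi\le\eta$ and $|y|\lesssim1$, we define
$$
  \zeta(y)=(\eta+y_-)^{-\beta},\qquad A(\psi,y)=\zeta(y)\int_0^\psi r\,g(r-y)\dd r .
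$$
By \eqref{5.theta}, we have $\vartheta(\psi_+-y)\le(\eta+y_-)/(2\beta)$. Since $g=\vartheta g'$, the last integral lies between $0$ and $(\eta+y_-)B(\psi,y)/(2\beta)$. Together with $0\le\zeta'\le\beta\zeta/(\eta+y_-)$, this yields
$$
  0\le A\lesssim B,\qquad-\pa_yA\ge\tfrac12\zeta B .
$$
Set $A_i=A(\psi_i,s_i)$. Let $b_{ik}>0$, so that $s_k<s_i$. Then
\begin{equation}\label{6.tel}
  A_i-A_k+\frac12\int_{s_k}^{s_i}\zeta(y)B(\psi_k,y)\dd y\le A_i-A(\psi_k,s_i)=\zeta(s_i)\int_{\psi_k}^{\psi_i}r\,g(r-s_i)\dd r .
\end{equation}
Let $r$ lie between $\psi_k$ and $\psi_i$. Because $s_k<s_i$, the value $g(r-s_i)$ is at most the density of the cell with the larger $\vp$. Hence $g(r-s_i)|\psi_i-\psi_k|^2\le D_{ik}$. Moreover, $r$ lies between $0$ and $\psi_i$ or between $0$ and $\psi_k$. Lemma \ref{lem.B} (ii), applied at $(\psi_i,s_i)$ or $(\psi_k,s_k)$, gives
$$
  r^2g(r-s_i)\lesssim(\eta+(s_i)_-)(B_i+B_k).
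$$
As $\beta\le1/2$, the right-hand side of \eqref{6.tel} is at most $C(D_{ik}(B_i+B_k))^{1/2}$. We multiply \eqref{6.tel} by $h^{d-1}b_{ik}$, sum, and use \eqref{5.b2} and \eqref{5.w}:
\begin{equation}\label{6.weighted}
  h^{d-1}\sum_i\sum_{k\sim i}b_{ik}\int_{s_k}^{s_i}\zeta(y)B(\psi_k,y)\dd y\lesssim\av B+\Pd_0\lesssim N .
\end{equation}

{\em Step 2: Comparison with a neighbor.} Let $i\in S$ and $B_i>0$. Since $s_i\ge-\eta$, inequality \eqref{5.b1} provides a neighbor $k$ with $b_{ik}\gtrsim1$. For this neighbor, $t_0:=(s_i-s_k)/2\asymp h$. We claim that
\begin{equation}\label{6.local}
  B_i\lesssim B(\psi_k,y)+\Big(\frac1{\ell_i}+\frac\eta{h^2}\Big)D_{ik}\quad\mbox{for }s_k\le y\le s_i-t_0 .
\end{equation}

Suppose first that $\vp_i>0$, and set $t=\min\{\vp_i/2,\,t_0+\theta_i/(2m)\}$. If $\vp_k\le\vp_i-t$, then $D_{ik}\ge u_it^2$. For $t=\vp_i/2$, Lemma \ref{lem.B} (i) gives $B_i\lesssim D_{ik}/\ell_i$. For $t<\vp_i/2$, we have $t\gtrsim h$ and $B_i\le u_i\vp_i\lesssim\eta D_{ik}/h^2$. If instead $\vp_k>\vp_i-t$, then $\psi_k\ge\vp_i-t$. With $t'=\min\{t,t_0\}$, Lemma \ref{lem.B} (iv) and (i) yield
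$$
  B(\psi_k,y)\ge B(\vp_i-t,y)\gtrsim B(\vp_i-t,s_i-t')\asymp B_i .
$$
Here we used that $\vp$, $g(q)$, and $\ell$ at $(\vp_i-t,s_i-t')$ are comparable to their values at $(\vp_i,s_i)$. This follows from $t\le\vp_i/2$, $t-t'\le\theta_i/(2m)$, and \eqref{5.g}.

Suppose now that $\vp_i<0$, and set $t=\frac12\min\{|\vp_i|,\theta_i/(2m)\}$. Then $B_i\asymp v_it^2/\ell_i$. If $\vp_k\le-t$, we have $B(\psi_k,y)\ge B(-t,y)\gtrsim B(-t,s_i)\asymp B_i$. Otherwise, $\vp_k-\vp_i\ge t$ and $u_k\ge g(-t-s_i)\gtrsim v_i$, so $D_{ik}\gtrsim\ell_iB_i$. This proves \eqref{6.local}.

{\em Step 3: Summation.} We have $\zeta\gtrsim\eta^{-\beta}$ on $[s_k,s_i]$. The lemma follows by averaging \eqref{6.local} over $y$, summing over $i\in S$, and inserting \eqref{6.weighted}.
\end{proof}

\subsection{The thin part}

\begin{lemma}[Thin part]\label{lem.thin}
It holds that
$$
  \av{B^\flat}\le\frac{\Pd^\flat}{2\kappa}+C\omega N+C\Rem,\qquad\av{|u^\flat-v^\flat|}\lesssim\omega\sqrt N .
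$$
\end{lemma}

\begin{proof}
The contributions of the deep, low, and exceptional cells are bounded as required by \eqref{5.R}, \eqref{5.deep}, and Lemmas \ref{lem.ck} and \ref{lem.hardy}. It remains to treat the high cells.

Let $\Gamma_i=\Gamma(p_i)$. If $\vp_i\ge\eta/4$, then $\ell_i\lesssim1+\vp_i\lesssim\vp_i/\eta$. Lemma \ref{lem.B} (i) and \eqref{5.Gamma} give
\begin{equation}\label{6.high}
  (1+\theta_i)u_i\lesssim\eta^{-2}B_i,\qquad\Gamma_i\lesssim\eta^2B_i\qquad\mbox{if }\vp_i\ge\eta/4 .
\end{equation}
On $\K_{\rm high}$, we have $|u_i^\flat-v_i^\flat|\le u_i\le\sqrt\eps$. Thus $\av{|u^\flat-v^\flat|}_{\K_{\rm high}}^2\lesssim\sqrt\eps\,\eta^{-2}\av B\le\omega^2N$, which proves the second claim.

Let $\chi$ be the continuous function that vanishes below $\eta/2$, equals one above $\eta$, and is affine in between. Set $\chi_i=\chi(\vp_i)$. The convexity of $\Gamma$ gives the one-sided chain rule $u_i^\flat(p_i-p_k)\ge\Gamma_i-\Gamma_k$. Therefore,
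\begin{equation}\label{6.chain}
  \chi_iu_i^\flat(s_i-s_k)+\chi_i\Gamma_i-\chi_k\Gamma_k\le\chi_iu_i^\flat(\vp_i-\vp_k)_++(\chi_i-\chi_k)_+\Gamma_k .
\end{equation}
The last term vanishes unless $\vp_i>\eta/2$, $\vp_k<\eta$, and $\vp_i>\vp_k$. In that case, it is at most $2(\vp_i-\vp_k)\Gamma_k/\eta$, and there are two possibilities. If $p_k\le p_i$, then $\Gamma_k\lesssim\eta^4u_k\le\eta^4u_i$, by \eqref{5.Gamma} and $p_k\le C$. If $p_k>p_i$, then $\vp_i-\vp_k\lesssim h$, and so $\vp_k\ge\eta/4$. In both cases, \eqref{6.high} yields
$$
  (\chi_i-\chi_k)_+\Gamma_k\lesssim\eta^2(B_iD_{ik})^{1/2}+\eta hB_k .
$$
We multiply \eqref{6.chain} by $h^{d-1}b_{ik}$ and sum. By \eqref{5.b2} and \eqref{6.high}, the terms $\chi_i\Gamma_i-\chi_k\Gamma_k$ contribute at least $-C\eta^2N$. Young's inequality $bz\le\kappa b^2/2+z^2/(2\kappa)$ and \eqref{5.b1} then give
$$
  \av{\chi u^\flat(s+c_0/2)}\le\frac{h^{d-2}}{2\kappa}\sum_i\sum_{k\sim i}u_i^\flat(\vp_i-\vp_k)_+^2+C\eta N\le\frac{\Pd^\flat}{2\kappa}+C\eta N .
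$$
In the last step, we replaced $\vp$ by $\xi$, using $\av{u^\flat}\lesssim\sqrt\eps$ and \eqref{5.w}.

A deep cell with $\chi_i>0$ satisfies $u_i^\flat\le2\eta^4u_i\lesssim\eta^2B_i$. Thus the deep cells contribute at least $-C\eta^2N$ to the left-hand side. In all other cells, $s_i+c_0/2\ge s_i+p_i=\vp_i$, so their contributions are nonnegative. A high cell contributes at least $u_i^\flat\vp_i\ge B_i^\flat$. This proves the first claim.
\end{proof}

\subsection{The thick part}

We recall the standard form of displacement convexity; see \cite{McC97} and \cite[Sec.~10.4]{AGS08}. Let $U\in C^1([0,\infty))$ be convex with $U(0)=0$, and let $P(z)=zU'(z)-U(z)$ be convex. Let $\rho,\rho'\ge0$ be bounded functions on $\Omega$ with equal mass, such that $P(\rho)$ is Lipschitz continuous. Then the optimal map $T$ from $\rho$ to $\rho'$ for the quadratic cost satisfies
\begin{equation}\label{6.mccann}
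  \int_\Omega\big(U(\rho')-U(\rho)\big)\dd x\ge\int_\Omega\na P(\rho)\cdot(T(x)-x)\dd x .
\end{equation}
Indeed, $P(z)/z$ is nondecreasing, so McCann's condition holds. The left-hand side is therefore at least $\int_\Omega P(\rho)(d-\operatorname{tr}\na T)\dd x$, where $\na T$ is the absolutely continuous part of the derivative. One then integrates by parts. The singular part of $\diver T$ is nonnegative, and the outer normal component of $T(x)-x$ on $\pa\Omega$ is nonpositive.

\begin{lemma}[Thick part]\label{lem.thick}
There is a number $\T\ge0$ such that
$$
  \av{B^\sharp}+\Q_h\le\sqrt{\Pd^\sharp\T}-\frac\kappa2\T+C\omega(N+\T),\qquad|\Q_h|\lesssim\T+\omega N .
$$
\end{lemma}

\begin{proof}
Let $p_\eps=H'(\eps)$. The function $a$ vanishes below $p_\eps$. Above $p_\eps$, we have
$$
  \vartheta\ge\delta=h/\eps,\qquad a'=\frac{\sqrt g}{2\vartheta},\qquad(g^\sharp)'=\frac{g-\sqrt{\eps g}}\vartheta,\qquad|(g^\sharp)''|\lesssim\frac{g'}\delta .
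$$
By \eqref{5.g}, $g$ and $\vartheta$ vary by bounded factors on any interval of length $O(h)$ that meets $[p_\eps,\infty)$. Hence, for all $p\in\R$ and $|t|\lesssim h$,
\begin{equation}\label{6.shift}
  |a(p+t)-a(p)|\lesssim\eps\sqrt{g(p)},\qquad|(g^\sharp)'(p+t)-(g^\sharp)'(p)|\lesssim\eps g'(p).
\end{equation}

{\em Step 1: Interpolation.} Let $\hat x$ be the projection of $x\in\Omega$ onto the convex hull of $\K_h$. Let $I(x)\subset\K_h$ be the $2^d$ vertices of a grid cube containing $\hat x$, and let $\pi_i(x)$ be the weights of multilinear interpolation at $\hat x$. The center of the cell containing $x$ belongs to $I(x)$. With $\Psi(p)=\int_{-\infty}^pa(r)\dd r$, we define
$$
  Z(x)=\sum_{i\in I(x)}\pi_i(x)\Psi(\vp_i-s(x)).
$$
This function is Lipschitz continuous. We define $\tilde p\ge p_\eps$ by $\Psi(\tilde p)=Z$ and set
$$
  \rho=g^\sharp(\tilde p),\qquad\bar\rho=g^\sharp(-s).
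$$
Let $J(x)$ be the smallest interval containing the numbers $\max\{\vp_i-s(x),p_\eps\}$, $i\in I(x)$. It contains $\tilde p(x)$. We denote by $\hat u(x)$ and $\hat B(x)$ the sums of $u_i$ and $B_i$ over $I(x)$, and by $\hat D(x)$ the sum of $D_{ik}/h^2$ over the edges of that cube. Then $\int_\Omega(\hat B+\hat D)\dd x\lesssim N$ and $\rho\lesssim\hat u$. In particular, $\int_\Omega\rho\,\dd x\lesssim1$.

The intervals belonging to the edges of the cube cover $J(x)$. On each of them that has positive length, $g$ is at most a constant times the density of the endpoint with the larger $\vp$. Therefore $\int_{J(x)}\sqrt g\,\dd p\lesssim h\hat D^{1/2}$, and
\begin{equation}\label{6.osc}
  \osc_{J(x)}a\lesssim\eps\hat D^{1/2},\qquad\osc_{J(x)}g^\sharp\lesssim\eps(\hat u\hat D)^{1/2}.
\end{equation}
If $p$ is an interior point of $J(x)$, then $r=p+s(x)$ lies between $0$ and $\vp_i$ for some $i\in I(x)$. Lemma \ref{lem.B} (ii) and \eqref{5.theta} give $r^2g(p)\lesssim(1+\vartheta(p))B(r,s(x))$. Since $\vartheta(p)\ge\delta$, Lemma \ref{lem.B} (i) gives $B(r,s(x))\asymp B(r,s_i)\le\hat B(x)$. It follows that $|r|g'(p)\lesssim\delta^{-1}(\hat Bg(p))^{1/2}$, and thus
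\begin{equation}\label{6.oscB}
  \int_{J(x)}|p+s(x)|\,g'(p)\dd p\lesssim\eps(\hat B\hat D)^{1/2}.
\end{equation}

{\em Step 2: Mass and entropy.} Let $x$ lie in the cell with center $i$. Integrating the second bound in \eqref{6.shift}, we obtain
\begin{gather*}
  |B^\sharp(\vp_i,s(x))-B_i^\sharp|\lesssim\eps B_i,\\
  \big|g^\sharp(\vp_i-s(x))-\bar\rho(x)-(u_i^\sharp-v_i^\sharp)\big|\lesssim\eps|u_i-v_i| .
\end{gather*}
The error made in replacing $\vp_i-s(x)$ by $\tilde p(x)$ is controlled by \eqref{6.osc} and \eqref{6.oscB}. Using also \eqref{5.w} and Lemma \ref{lem.thin}, we arrive at
\begin{equation}\label{6.L1}
  \Big|\int_\Omega B^\sharp(\tilde p+s,s)\dd x-\av{B^\sharp}\Big|\lesssim\eps N,\qquad
  \|\rho-\bar\rho-(u-v)\|_{L^1}\lesssim\omega\sqrt N .
\end{equation}
By \eqref{6.shift} and $v^\flat\le2\sqrt{\eps v}$, we also have $\|\bar\rho-v\|_{L^1}\lesssim\sqrt\eps\le\omega$.

Define $U$ by $U(0)=0$ and $U'(g^\sharp(p))=p$ for $p\ge p_\eps$. The associated function $P$ satisfies
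$$
  P(g^\sharp(p))=\int_{-\infty}^pg^\sharp\dd r,\qquad P'(g^\sharp(p))=\vartheta(p)\big(1-\sqrt{\eps/g(p)}\big).
$$
The last expression is nondecreasing in $p$, so $P$ is convex. Moreover, $P(\rho)$ is a $C^1$ function of $Z$, and $\na P(\rho)=\sqrt\rho\,\na Z$. Let $\Q(f)=\frac12\int_\Omega(W*f)f\dd x$ and
$$
  F(f)=\int_\Omega\big(U(f)-U(\bar\rho)+s(f-\bar\rho)\big)\dd x+\Q(f-\bar\rho).
$$
For $f=\rho$, the integrand equals $B^\sharp(\tilde p+s,s)$. For grid functions $f$, we have $\|W*f-W*_hf\|_{C^2(\Omega)}\lesssim h\av{|f|}$. Hence, with $\tilde w=W*(\rho-\bar\rho)$, the estimates \eqref{6.L1} imply that
\begin{equation}\label{6.F}
  |F(\rho)-\av{B^\sharp}-\Q_h|\lesssim\omega N,\qquad\|\na\tilde w-\na w\|_\infty\lesssim\omega\sqrt N .
\end{equation}

{\em Step 3: Entropy production.} We claim that $G=\na Z+\sqrt\rho\,\na(s+\tilde w)$ satisfies
\begin{equation}\label{6.G}
  \|G\|_{L^2}\le\sqrt{\Pd^\sharp}+C\omega\sqrt N .
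\end{equation}
For an edge $\sigma=(i,i+he_j)$, write $\pa_\sigma f=(f_{i+he_j}-f_i)/h$. Multilinear interpolation satisfies $\sum_if_i\pa_j\pi_i=\sum_\sigma\pi_\sigma\pa_\sigma f$, where the sum runs over the edges in direction $j$. The weights $\pi_\sigma\ge0$ have integral $h^d$. Their sum equals one if $|x_j|<R-h/2$ and zero if $|x_j|>R-h/2$.

Let $a_\sigma(x)$ be the mean of $a$ between the values of $\vp-s(x)$ at the two endpoints of $\sigma$. Then
$$
  G_j=\sum_\sigma\pi_\sigma a_\sigma\pa_\sigma\vp+\Big(a(\tilde p)-\sum_i\pi_ia(\vp_i-s)\Big)\pa_js+a(\tilde p)\pa_j\tilde w .
$$
All values of $a$ in this formula belong to $a(J(x))$. Let $\Sigma=\{x\in\Omega:\hat x\ne x\}$. Since $\pa_\sigma\xi=\pa_\sigma\vp+\pa_\sigma w$, we find that
$$
  \Big|G_j-\sum_\sigma\pi_\sigma a_\sigma\pa_\sigma\xi\Big|\lesssim\osc_{J(x)}a+\sqrt\rho\,\big(\|\na\tilde w-\na w\|_\infty+h\|\mathrm D^2w\|_\infty+\mathbf 1_\Sigma\|\na w\|_\infty\big).
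$$
H\"older's inequality gives $\int_\Sigma\rho\,\dd x\lesssim h^{1-1/m}\|u\|_{L^m}\lesssim\delta(1+N)$, because $\av{u^m}\lesssim1+\av B$. By \eqref{5.w}, \eqref{6.osc}, and \eqref{6.F}, the $L^2$ norm of the right-hand side is therefore at most $C\omega\sqrt N$.

Now let $i$ be an endpoint of $\sigma$ with the larger value of $\xi$, and let $k$ be the other one. Then $\vp_k\le\vp_i+Ch$. By \eqref{6.shift},
$$
  a_\sigma\le a(p_i+Ch)\le(u_i^\sharp)^{1/2}+C\eps u_i^{1/2}\quad\mbox{wherever }\pi_\sigma>0.
$$
By Jensen's inequality, the field with components $\sum_\sigma\pi_\sigma a_\sigma\pa_\sigma\xi$ has $L^2$ norm at most $\sqrt{\Pd^\sharp}+C\eps\sqrt\Pd$. This proves \eqref{6.G}.

{\em Step 4: Transport.} Choose $t\ge-1$ such that $\rho'=(1+t)\bar\rho$ has the mass of $\rho$. By \eqref{6.L1}, $|t|\lesssim\min\{1,\omega\sqrt N\}$. We have $U'(\bar\rho)=-s$ on $\{\bar\rho>0\}$, and $zU''(z)=P'(z)\lesssim1$ for $z\lesssim1$. Consequently,
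\begin{equation}\label{6.Fp}
  F(\rho')\lesssim\big((1+t)\log(1+t)-t\big)+t^2\lesssim\omega^2N .
\end{equation}
Let $T$ be the optimal map from $\rho$ to $\rho'$ (the identity if $\rho=0$), and set
$$
  \T=\int_\Omega\rho\,|T(x)-x|^2\dd x\lesssim1 .
$$
Up to an additive constant, $F(f)=\int_\Omega(U(f)+\tilde Vf)\dd x+\Q(f)$, where
$$
  \tilde V=s-W*\bar\rho=V-\bar\xi+W*_hv-W*\bar\rho .
$$
We have $\mathrm D^2\tilde V\ge\kappa_V-C\omega$ on $\Omega$ and $\tilde V+W*\rho=s+\tilde w$. We apply \eqref{6.mccann} to the internal energy and Taylor's formula to $\tilde V(T(x))$ and $W(T(x)-T(x'))$. This gives
$$
  F(\rho')-F(\rho)\ge\int_\Omega\sqrt\rho\,G\cdot(T(x)-x)\dd x+\frac12\Big(\kappa_V-C\omega-\kappa_W\int_\Omega\rho\,\dd x\Big)\T .
$$
Here $\int_\Omega\rho\,\dd x\le M+C\omega(1+\sqrt N)$ and $\sqrt N\,\T\lesssim N+\T$. The first claim of the lemma now follows from the Cauchy--Schwarz inequality, \eqref{6.F}, \eqref{6.G}, and \eqref{6.Fp}.

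For the second claim, note that $2\Q(\rho-\rho')$ is the integral of
$$
  W(x-x')-W(T(x)-x')-W(x-T(x'))+W(T(x)-T(x'))
$$
against $\rho(x)\rho(x')$. The modulus of this expression is at most $C|T(x)-x||T(x')-x'|$, so $|\Q(\rho-\rho')|\lesssim\T$. Finally, $|\Q_h-\Q(\rho-\rho')|\lesssim\omega N$ by \eqref{6.L1} and the bound on $t$.
\end{proof}

\subsection{Entropy inequality and exponential decay}\label{sec.end}

We prove Theorem \ref{thm.main} and Corollary \ref{cor.decay}.

{\em Step 1: Proof of Theorem \ref{thm.main}.} We add the estimates of Lemmas \ref{lem.thin} and \ref{lem.thick}. By \eqref{5.E} and the minimality of $v$,
\begin{equation}\label{6.sum}
  0\le\E_h(u)-\E_h(v)\le\frac{\Pd^\flat}{2\kappa}+\sqrt{\Pd^\sharp\T}-\frac\kappa2\T+C\omega(N+\T)+C\Rem .
\end{equation}
For small $\omega$, this shows that both $\T$ and $\E_h(u)-\E_h(v)$ are bounded by $C(\Pd+\omega N+\Rem)$. By the second estimate of Lemma \ref{lem.thick}, the same bound holds for $\av B=\E_h(u)-\E_h(v)-\Q_h$. Absorbing the term $\omega N$, we obtain
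\begin{equation}\label{6.N}
  N+\T\lesssim\Pd+\Rem .
\end{equation}
We insert this into \eqref{6.sum} and use $\sqrt{\Pd^\sharp\T}-\kappa\T/2\le\Pd^\sharp/(2\kappa)$ and $\Pd^\sharp+\Pd^\flat=\Pd$:
$$
  \E_h(u)-\E_h(v)\le\Big(\frac1{2\kappa}+C\omega\Big)\Pd+C\Rem .
$$
Since $\omega\lesssim(h^2/\gamma)^\alpha$, the choice $\Rem=\Rem_h$ gives \eqref{3.main}.

{\em Step 2: Proof of Corollary \ref{cor.decay}.} The function $Y(t)=\E_h(u(t))-\E_h(v)$ satisfies $Y'=-\Pd_h(u)\le-\lambda Y+C\Rem_h$. This gives the decay estimate.

Let $\Rem_h=0$. Then $X=\emptyset$, and Lemma \ref{lem.ck} and \eqref{6.N} give $\av{|u-v|}^2\lesssim\av B\lesssim\Pd_h(u)$. Thus $v$ is the only steady state, and every solution tends to $v$ along a sequence of times.

To prove \eqref{3.ck}, we use the argument of Otto and Villani \cite{OtVi00}. Consider a solution starting from $u$. As long as $Y>0$, we have $-2(\sqrt Y)'\ge\sqrt{\lambda\Pd_h}$, and $\Pd_h$ vanishes afterwards. Hence $\int_0^\infty\sqrt{\Pd_h}\,\dd t\lesssim\sqrt{Y(0)}$. For Lipschitz continuous $f$, summation by parts and the Cauchy--Schwarz inequality give
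\begin{equation}\label{6.lip}
  \Big|\frac{\dd}{\dd t}\av{fu(t)}\Big|\le\operatorname{Lip}(f)\sqrt{2dM\,\Pd_h(u(t))} .
\end{equation}
It follows that $|\av{f(u-v)}|\lesssim\operatorname{Lip}(f)\sqrt{Y(0)}$. Choosing $f=\pa_jW(x-\cdot)$ shows that $\|\na w\|_\infty\lesssim\sqrt{Y(0)}$. Choosing $f=w$ then gives $|\Q_h|\lesssim Y(0)$. By \eqref{5.E}, we conclude that $\av{|u-v|}^2\lesssim\av B\lesssim Y(0)$. \qed

\subsection{Resonance at the free boundary}\label{sec.res}

We prove Theorem \ref{thm.res}. Since $W=0$, we have $\E_h(u)-\E_h(v)=\av B$ and $\Pd_0=\Pd$.

{\em Step 1: Failure of exponential decay.} Let $s_i=0$ and $u_i(0)>0$, and suppose that $\av B$ decays exponentially. On the fixed grid, $u$ is bounded, so $B_k$ dominates a positive multiple of $|u_k-v_k|^{\max\{m,2\}}$. Thus $u\to v$ exponentially fast. Since $H'$ is locally H\"older continuous, also $\xi_k-\bar\xi\to(s_k)_+$ exponentially fast. As $s_i=0$, the outflow rate
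$$
  o(t)=h^{-2}\sum_{k\sim i}(\xi_i-\xi_k)_+
$$
is integrable on $(0,\infty)$. From $u_i'\ge-ou_i$, we infer that $\inf_tu_i(t)>0$. This contradicts $u_i\to v_i=0$.

{\em Step 2: Lower bounds.} Let $m\le2$ and $\gamma_h>0$. If $h+h^2/\gamma_h$ is small, Theorem \ref{thm.main} applies with $\gamma=\min\{h,\gamma_h\}$ and $\Rem_h=0$. This gives $\lambda_h\ge2\kappa-C(h+h^2/\gamma_h)^\alpha$. In the other case, this bound is trivial for large $C$.

Next, we take $\gamma=h^2/c$ with a small fixed $c$, and $h\le c$. By Lemma \ref{lem.B} (iii), \eqref{5.cap}, and \eqref{2.layer}, we have $\av{|u-v|}_X^2\lesssim h\av B_X$. Therefore $\Rem=\av B_X$ satisfies \eqref{5.R}, and \eqref{6.N} reads $N\lesssim\Pd+\av B_X$. Moreover, $X\subset\K_{\rm low}$, and $\ell_i\ge c_1\gamma_h$ by \eqref{5.ell}. Lemma \ref{lem.hardy} gives
$$
  \av B_X\lesssim\eta^\beta N+\frac{h^2}{\gamma_h}\Pd .
$$
For small $h$, we conclude that $\av B\le N\lesssim(1+h^2/\gamma_h)\Pd$, which is the lower bound in (ii).

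{\em Step 3: Upper bounds.} Let $u_i=g(i_1-r-s_i)$, where $i_1$ is the first coordinate of $i$ and $r\in\R$ is fixed by the mass. Then $\vp_i=\max\{i_1-r,s_i\}$, and $\vp_i=i_1-r$ wherever $u_i>0$. Hence $\Pd\le M$. The set $\{s\le-c_0/2\}$ contains a cube whose side length is independent of $h$. On a fixed fraction of this cube, $|\vp_i|\gtrsim1$ and thus $B_i\gtrsim1$. It follows that $\lambda_h\lesssim1$.

Finally, let $\gamma_h=|s_i|\le h^2$, and choose $t\in(2\gamma_h,3h^2)$. We set
$$
  u_i=g(t-s_i),\qquad u_k=g(-r-s_k)\quad\mbox{for }k\ne i,
$$
where $r>0$ is fixed by the mass. Since $m\le2$, the function $g$ is convex and $u_i\lesssim t$. A cell with $s_k\le-c_0$ loses at least the density $g(c_0)-g(c_0-r)$, and this cannot exceed $u_i$. Therefore $r\lesssim t$.

For $k\ne i$, we have $\vp_k\ge-r$, with equality if $u_k>0$. Thus only the cell $i$ contributes to $\Pd$, and $\Pd\le2dh^{d-2}u_i(t+r)^2$. On the other hand, $B_i\gtrsim u_it$ by Lemma \ref{lem.B} (i). This gives $\lambda_h\lesssim t/h^2$, and we let $t\to2\gamma_h$. \qed


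\section{Proofs for the implicit Euler scheme}\label{sec.proofs2}

We prove Theorem \ref{thm.euler}. Let $\Pd^*=h^{d-2}\sum_i\sum_{k\sim i}u_i^{n+1}(\xi_i^*-\xi_k^*)_+^2$. As in \cite{BCH20}, the convexity of $H$ and the symmetry of $W$ imply that
$$
  \E_h(u^{n+1})-\E_h(u^n)\le\av{\xi^*(u^{n+1}-u^n)}=-\tau\Pd^* .
$$
The chemical potential in $\Pd_h(u^{n+1})$ is $\xi^*+z$, where $z=\frac12W*_h(u^{n+1}-u^n)$. The computation behind \eqref{6.lip} gives
$$
  |\av{f(u^{n+1}-u^n)}|\le\tau\operatorname{Lip}(f)\sqrt{2dM\,\Pd^*}.
$$
Applying this to the directional derivatives of $W(x-\cdot)$, we obtain $\sqrt{2dM}\,\|\na z\|_\infty\le L\tau\sqrt{\Pd^*}$. By the triangle inequality, $\Pd_h(u^{n+1})\le(1+L\tau)^2\Pd^*$. Thus, by \eqref{3.main}, the numbers $Y^n=\E_h(u^n)-\E_h(v)-C\Rem_h/\lambda$ satisfy
$$
  Y^{n+1}-Y^n\le-\frac{\lambda\tau}{(1+L\tau)^2}Y^{n+1}.
$$
The decay estimate follows by iteration.

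For the last statement, we repeat Step 1 of Section \ref{sec.res}. Exponential decay would make the outflow rates $o^n$ of the cell $i$ summable. The inequality $(1+\tau o^{n+1})u_i^{n+1}\ge u_i^n$ then keeps $u_i^n$ away from zero, which is again a contradiction. \qed


\end{document}
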